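# Exact vacua of the one-loop potential in $SU(N)$ gauge theories with massive adjoint fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically global minima of the one-loop Polyakov loop potential of $SU(N)$ gauge theory on $S^1\times\mathbb R^3$ with $N_f\ge2$ Majorana flavours of periodic adjoint fermions [QCD(Adj,+)]. The phase diagram depends on $m\beta$, the fermion mass times the length of the circle. It has been known from numerical minimization at small $N$ and from an ansatz at large $N$. We prove that for every $p$ there is an explicit interval of $m\beta$ in which the vacuum consists of $p$ equal, equally spaced groups of eigenvalues, for all $N$ divisible by $p$. At large $N$ we prove that the $Z_p$ and $Z_{p+1}$ phases meet directly, in a first-order transition at the point proposed by Hollowood and Myers, for $p=1$, for $p=2$, and for all sufficiently large $p$. A finite number of transitions is left undecided. For every $N$ we also locate the deconfinement transition exactly, identify the phase next to it, and prove that the confined phase occupies a range of $m\beta$ of order $1/N$.

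## 1. Introduction

Periodic adjoint fermions oppose the gluonic attraction between eigenvalues of the Polyakov loop $P$. They can therefore preserve center symmetry on a small circle, where perturbation theory applies. When the fermions are massive the competition produces many phases.

Myers and Ogilvie [1] mapped these phases by numerical minimization of the one-loop potential for $N\le9$. They found a confined phase at small $m\beta$, a deconfined phase at large $m\beta$, and a growing number of phases in between. The deconfinement point was the same for every $N$ they studied. A scan up to $N=19$ suggested that the width of the confined phase levels off.

The large $N$ limit was taken up by Hollowood and Myers [2]. They proposed that on $S^1\times\mathbb R^3$ the eigenvalue density is a sum of $p$ equally spaced delta functions, and they derived the transition points under that assumption. Ünsal and Yaffe [3] inferred an infinite sequence of transitions, and a confined region of width $1/N$, from the signs of individual terms in the potential. Partial center breaking was also found at one loop on the lattice [4], and configurations interpolating between successive $Z_p$ phases were discussed in [5]. To our knowledge it has not been shown that the proposed vacua are global minima. The difficulty is that the potential has infinitely many negative Fourier coefficients, so it is far from convex.

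In this paper we compare the $Z_p$ configurations with all eigenvalue distributions. We use the linear programming method for point energies [6, 7]. The closest mathematical results are those of [8] on minimizing measures on spheres and of Edwin [9] on cluster crystals on the line at special densities. A criterion for equal spacing on the circle, under a smallness condition on the Fourier coefficients, is given in [10].

The property that makes the present problem tractable is that the one-loop kernel is a superposition of Poisson kernels with a weight that changes sign once. This gives an interval of $m\beta$ for each $p$. Passing from one interval to the next requires two further, nonlinear arguments, which are given in Appendices A and B. All statements concern the one-loop potential, and no proof uses numerical input.

## 2. Conventions and methods

We write $P={\rm diag}\{e^{iv_1},\dots,e^{iv_N}\}$ and $z=m\beta$. The number of Majorana flavours $N_f$ may be any real number greater than 1. We use $x_+=\max(x,0)$.

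### 2.1 Effective potential

The one-loop potential of QCD(Adj,+) is [1]

$$
V=\frac{2m^4}{\pi^2}\sum_{n\ge1}f(nz)\left(|{\rm Tr}_FP^n|^2-1\right),\qquad
f(k)=\frac{\tfrac12N_fk^2K_2(k)-1}{k^4}. \tag{2.1}
$$

Since $k^2K_2(k)$ decreases from 2 to 0, $f$ is positive below some $k_0$ and negative above it. For a probability measure $\rho$ on the circle, with $\rho_n=\int e^{in\theta}d\rho$, define

$$
E(\rho)=\sum_{n\ge1}f(nz)|\rho_n|^2,\qquad e(y)=\sum_{j\ge1}f(jy).
$$

If $\rho=N^{-1}\sum_i\delta_{v_i}$, then

$$
V=\frac{2m^4}{\pi^2}\left[N^2E(\rho)-e(z)\right]. \tag{2.2}
$$

Rotations of $\rho$ leave $E$ unchanged. The condition $\det P=1$ can therefore be ignored, and uniqueness always means uniqueness up to rotation.

The functional $E$ is weakly continuous, and any $\rho$ is a limit of $N$-point distributions. The large $N$ problem is thus the minimization of $E$ over all probability measures. By a *minimizer* we mean a solution of that problem.

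The *$Z_p$ distribution* has weight $1/p$ at each of $p$ equally spaced points, and its energy is $e(pz)$. It describes the deconfined phase for $p=1$, the confined phase for $p=N$, and the $SU(p)$-confined phase of [1] for other divisors $p$ of $N$.

The representation $K_2(k)=\frac13k^2\int_1^\infty e^{-kt}(t^2-1)^{3/2}dt$ gives

$$
f(k)=\int_0^\infty\sigma(t)e^{-kt}dt,\qquad
\sigma(t)=\tfrac16\left[N_f(t^2-1)_+^{3/2}-t^3\right]. \tag{2.3}
$$

The weight $\sigma$ is negative below $t_0=(1-N_f^{-2/3})^{-1/2}$ and positive above it. Hence, for $g>0$ and strictly increasing $\varphi$,

$$
\int\sigma g\,\varphi\,dt>\varphi(t_0)\int\sigma g\,dt, \tag{2.4}
$$

because $\sigma(t)[\varphi(t)-\varphi(t_0)]>0$ for $t\ne t_0$. The inequality is reversed for strictly decreasing $\varphi$. We call this standard observation [11] the *sign rule*. All integrals over $t$ run from $0$ to $\infty$.

### 2.2 Critical masses

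With $s=zt$, consider

$$
-ze'(z)=\int\frac{\sigma\,s\,dt}{4\sinh^2(s/2)},\qquad
A_p(z)=\int\frac{\sigma\sinh s\,dt}{4\sinh^2(ps/2)},\qquad
B_p(z)=\int\frac{\sigma\tanh(s/2)\,dt}{4\sinh^2(ps/2)}, \tag{2.5}
$$

where $p\ge2$ for $A_p$ and $p\ge1$ for $B_p$. Each has the form $J(z)=\int\sigma(t)F(zt)\,dt$ with $F>0$. Putting $b(s)=s\coth s$, the three values of $sF'/F$ are

$$
1-2b(s/2),\qquad b(s)-2b(ps/2),\qquad \frac{s}{\sinh s}-2b(ps/2).
$$

All are strictly decreasing, since $b$ is increasing and convex. The sign rule then gives $J'<0$ at any zero of $J$. Also

$$
z^4J(z)=\tfrac16\int_0^\infty\left[N_f(s^2-z^2)_+^{3/2}-s^3\right]F(s)\,ds,
$$

which is positive for small $z$ and negative for large $z$. So each $J$ has exactly one zero, where it passes from positive to negative.

We denote the zeros of $e'$, $A_p$ and $B_p$ by $y_*$, $z_p^+$ and $z_p^-$, and we set $z_1^+=\infty$. Thus $e$ decreases to its minimum $e_*=e(y_*)<0$ and then increases to zero, with $e''(y_*)>0$. Explicitly, $y_*$ solves

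$$
N_f\,y^3\sum_{j\ge1}\frac{K_3(jy)}{j}=\frac{4\pi^4}{45}.
$$

At $z=y_*/p$ we have $\int\sigma t\,dt/\sinh^2(ps/2)=0$. Since $\sinh(s)/s$ increases and $\tanh(s/2)/s$ decreases, the sign rule gives $A_p>0>B_p$ there. Therefore

$$
z_p^-<y_*/p<z_p^+ . \tag{2.6}
$$

Finally,

$$
B_1(z)=2A_2(z)=e(z)-e(2z)=\sum_{n\ {\rm odd}}f(nz),
$$

so $z_1^-=z_2^+$. We call this value $z_d$. It is the deconfinement point found in [1], where $z_d=2.00199$ is reported for $N_f=2$.

### 2.3 Decomposition of the potential

For $y>0$ let $S=1/[4\sinh^2(yt/2)]$. For every real $k$,

$$
e^{-t|k|}=S\left[2\sinh\big(t(y-|k|)_+\big)+e^{-t|k-y|}+e^{-t|k+y|}-2e^{-t|k|}\right], \tag{2.7}
$$

as one checks separately for $|k|\le y$ and $|k|\ge y$. This is the Fourier form of the known extremal band-limited majorant of the Poisson kernel [12]. We use it in two ways.

**The choice $y=pz$.** Set $k=nz$, multiply by $|\rho_n|^2$, sum over $n\in\mathbb Z$, and integrate against $\sigma$. We need $\sum_ne^{-s|n|+in\theta}=\sinh s/(\cosh s-\cos\theta)$. With the notation $\langle F\rangle_\rho=\iint F(\theta-\theta')\,d\rho\,d\rho'$, the result is

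$$
E(\rho)=e(pz)+\sum_{n=1}^{p-1}G_n|\rho_n|^2+\big\langle(1-\cos p\theta)\,Q_p(\theta)\big\rangle_\rho , \tag{2.8}
$$

$$
G_n=2\int\sigma S\sinh\big((p-n)s\big)\,dt,\qquad
Q_p(\theta)=-\int\frac{\sigma S\sinh s}{\cosh s-\cos\theta}\,dt .
$$

Here $G_{p-1}=2A_p$ and $Q_p(\pi)=-B_p$. For $n<p-1$ the ratio $\sinh((p-n)s)/\sinh s$ is increasing, and

$$
Q_p(\theta)-Q_p(\pi)=-(1+\cos\theta)\int\frac{\sigma S\tanh(s/2)}{\cosh s-\cos\theta}\,dt .
$$

The sign rule therefore gives

$$
\begin{aligned}
A_p\ge0&\ \Longrightarrow\ G_n>0\quad(1\le n\le p-2),\\
B_p\le0&\ \Longrightarrow\ Q_p(\theta)>-B_p\ge0\quad(\theta\ne\pi).
\end{aligned} \tag{2.9}
$$

**The choice $y=y_*$.** Write $\hat g(k)=\int g(x)e^{-ikx}dx$, and recall that $e^{-t|k|}$ is the transform of $t/[\pi(t^2+x^2)]$. Integrating (2.7) against $\sigma$ gives $f(|k|)=G(k)+\hat u(k)$ for $k\neq0$, where

$$
G(k)=2\int\sigma S\sinh\big(t(y_*-|k|)_+\big)\,dt,
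$$

$$
u(x)=(1-\cos y_*x)\,q(x),\qquad q(x)=-\frac2\pi\int\frac{\sigma S\,t\,dt}{t^2+x^2}.
$$

Also $\hat u(0)=-2e_*$. Since $\int\sigma St\,dt=-e'(y_*)=0$, the sign rule shows that

$$
G(k)>0\quad(0<|k|<y_*),\qquad q(x)>0\quad(x\in\mathbb R). \tag{2.10}
$$

The function $q$ is continuous and $O(x^{-2})$.

Put $x=\theta/z$ and $L=2\pi/z$. Let $\nu$ be the $L$-periodic measure on $\mathbb R$ obtained from $\rho$, normalized to mass $L$ per period. For the even kernels used below, Poisson summation gives

$$
\langle g\rangle_\nu\equiv\int_{[0,L)}d\nu(x)\int_{\mathbb R}d\nu(x')\,g(x-x')=L\sum_{n\in\mathbb Z}\hat g(nz)|\rho_n|^2 .
$$

Consequently

$$
E(\rho)=e_*+\sum_{n\ge1}G(nz)|\rho_n|^2+\frac{\langle u\rangle_\nu}{2L}. \tag{2.11}
$$

## 3. Results

Table 1 lists the vacua obtained in Sections 3.1–3.3. The large $N$ phase diagram is treated in Section 3.4.

**Table 1.** Ranges of $z=m\beta$ in which each phase is proved to be the unique global minimum of $V$. The coexistence point $z=z_d$ is excluded. Angles are given up to rotation.

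| Phase | $N$ | Angles $v_i$ | Range |
|---|---|---|---|
| confined | all | $2\pi j/N$ | $z\le z_N^+$ |
| $SU(p)$-confined | multiple of $p$ | $2\pi j/p$, each $N/p$ times | $z_p^-\le z\le z_p^+$ |
| split | odd | $0$ and $\pi$, $(N\pm1)/2$ times | $z_2^-\le z<z_d$ with $2A_2<N\lvert B_2\rvert$ |
| deconfined | all | $0$ | $z>z_d$ |

### 3.1 Partially confined phases

**Result 1.** *For every $z$ and $\rho$ we have $E(\rho)\ge e_*$. For $z_p^-\le z\le z_p^+$ the $Z_p$ distribution is a minimizer, and it is the only one unless $z=z_d$. At $z=z_d$ the minimizers are the distributions supported on a pair of antipodal points.*

By (2.6) each of these intervals has positive length. Every $Z_p$ phase therefore occurs, and it is the exact vacuum whenever $p$ divides $N$. The bound $E\ge e_*$ is attained at $z=y_*/p$.

*Proof.* The bound follows from (2.10) and (2.11). In the stated interval $A_p\ge0\ge B_p$, where the first condition is absent for $p=1$. Then (2.8) and (2.9) give $E\ge e(pz)$.

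Equality requires all differences between points of the support to be multiples of $2\pi/p$, or to equal $\pi$ if $B_p=0$. Suppose that $p\ge3$ is odd and that a difference $\pi$ occurs. No third point is then possible, so $|\rho_2|=1$. But $B_p=0$ implies $A_p>0$ by the sign rule, so $G_2>0$ and equality fails.

For $p\ge2$ the support thus lies on a regular $p$-gon. If $p\ge3$, equality also gives $\rho_1=\dots=\rho_{p-2}=0$. On the $p$-gon $|\rho_{p-1}|=|\rho_1|$, so the weights are equal. If $p=2$, the weights are equal when $A_2>0$ and arbitrary when $A_2=0$. If $p=1$ and $B_1<0$, the support is a single point. ∎

### 3.2 Confined phase

Let $k_u$ be the solution of $N_fk^2K_2(k)=4/3$.

**Result 2.** *Let $N\ge2$. The confined phase is the unique global minimum of $V$ for $z\le z_N^+$ (for $z<z_d$ if $N=2$), and in particular for $Nm\beta\le y_*$. For even $N$ it is not a global minimum when $Nm\beta>2z_d$. For any $N$ it is not even a local minimum when $\lfloor N/2\rfloor m\beta\ge k_u$.*

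*Proof.* Take $p=N$, so that $A_p\ge0$. Let

$$
\Phi(\theta)=\frac{1-\cos p\theta}{1-\cos\theta}=\sum_{|n|<p}(p-|n|)e^{in\theta},\qquad
R(\theta)=\int\sigma S\sinh s\,\frac{\cosh s-1}{\cosh s-\cos\theta}\,dt .
$$

Then $(1-\cos p\theta)Q_p=\Phi\,(R-A_p)$, and (2.8) becomes

$$
E(\rho)=e(pz)+\sum_{n=1}^{p-1}\big[G_n-2(p-n)A_p\big]|\rho_n|^2+\langle\Phi R\rangle_\rho-pA_p .
$$

The bracket vanishes for $n=p-1$. It is positive for $n<p-1$, because $\sinh(js)/\sinh s-j$ is positive and increasing for $j\ge2$. Moreover $R(0)=A_p$, and the sign rule gives $R(\theta)>0$ for $\theta\ne0$.

If $\rho$ has at most $p$ atoms, with weights $w_i$, it follows that

$$
\langle\Phi R\rangle_\rho\ge p^2A_p\sum_iw_i^2\ge pA_p .
$$

Hence $E\ge e(pz)$. Equality puts the support on a regular $p$-gon. The weights are then equal, by the vanishing moments if $p\ge3$ and by $\sum_i w_i^2=1/2$ if $p=2$.

For even $N$, the $Z_{N/2}$ distribution exceeds the confined one in energy by $B_1(Nz/2)$. This is negative when $Nz>2z_d$.

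For the last claim let $h(k)=k^4f(k)$, which is decreasing and greater than $-1$. The Hessian of $V$ at the confined point is circulant. Its eigenvalue for wave number $r$ is a positive multiple of

$$
\sum_{n\equiv r\ ({\rm mod}\ N)}\frac{h(|n|z)}{n^2}\;-\sum_{\substack{n\equiv0\ ({\rm mod}\ N)\\ n\ne0}}\frac{h(|n|z)}{n^2}.
$$

Take $r=\lfloor N/2\rfloor$ and $rz\ge k_u$. Then $h\le-1/3$ throughout the first sum, which is therefore at most $-\pi^2/[3N^2\sin^2(\pi r/N)]$. The second sum exceeds $-\pi^2/(3N^2)$. The eigenvalue is negative. ∎

The width of the confined phase thus lies between two constant multiples of $1/N$. This confirms the scaling predicted in [3] and rules out the levelling off suggested in [1].

The criterion used in [3], positivity of $f(nz)$ for $n\le N/2$, does not quite guarantee a global minimum. Indeed $B_1(k_0)<0$, so $z_d<k_0$, and for even $N$ the criterion fails in the range $2z_d<Nz<2k_0$.

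### 3.3 Deconfined and split phases

**Result 3.** *For every $N\ge2$ the deconfined phase is the unique global minimum for $z>z_d$. On an interval immediately below $z_d$, which can be chosen independently of $N$, the unique global minimum is the $SU(2)$-confined phase for even $N$ and the split phase for odd $N$.*

*Proof.* Result 1 covers everything except the split phase. Let $N$ be odd and $z_2^-\le z<z_d$. By (2.8) and (2.9),

$$
N^2[E-e(2z)]\ge2A_2|{\rm Tr}_FP|^2+|B_2|\left(N^2-|{\rm Tr}_FP^2|^2\right).
$$

Rotate the eigenvalues so that ${\rm Tr}_FP^2\ge0$, and put $X=\sum_j\sin^2v_j$. Then ${\rm Tr}_FP^2=N-2X$, so the last bracket is at least $2NX$.

A sum of $N$ signs has modulus at least 1, and $1-|\cos v|\le\sin^2v$. Hence $|{\rm Tr}_FP|\ge1-X$, and $|{\rm Tr}_FP|^2\ge1-2X$. It follows that

$$
N^2[E-e(2z)]\ge2A_2+2X\left(N|B_2|-2A_2\right).
$$

The split phase gives exactly $2A_2$. If $2A_2<N|B_2|$, a minimum must have $X=0$ and $|{\rm Tr}_FP|=1$, which is the split phase. Since $A_2(z_d)=0>B_2(z_d)$, the condition holds near $z_d$ for all $N\ge3$ at once. ∎

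### 3.4 Large $N$ limit

The shape of $e$ implies that

$$
e(pz)=e\big((p+1)z\big) \tag{3.1}
$$

has exactly one solution $z_p$, and that it lies between $y_*/(p+1)$ and $y_*/p$. The integer $p$ minimizes $e(pz)$ when $z_p\le z\le z_{p-1}$, with $z_0=\infty$. We have $z_1=z_d$, and expansion about $y_*$ gives $z_p=y_*/(p+\frac12)+O(p^{-3})$. Equation (3.1) is eq. (3.18) of [2].

Our main result is that no other distribution intervenes at either end of this sequence.

**Result 4.** *For each $N_f>1$ there is a $\bar z>0$ such that the following holds whenever $z<\bar z$ or $z\ge z_3^-$.*

- *If $z_p<z<z_{p-1}$, the $Z_p$ distribution is the unique minimizer.*
- *If $z=z_p$ with $p\ge2$, the minimizers are exactly the $Z_p$ and $Z_{p+1}$ distributions.*

For $z\ge z_3^-$, Result 1 leaves open only the interval between $z_3^+$ and $z_2^-$. It is treated in Appendix A. Small $z$ is treated in Appendix B. The conclusion is exact at finite $N$ whenever $N$ is divisible by the integers involved.

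Results 1 and 4 together leave only finitely many intervals $(z_{p+1}^+,z_p^-)$ with $p\ge3$. A weaker statement holds at every mass.

**Result 5.** *For every $z$, each minimizer consists of at least $\lfloor y_*/z\rfloor$ and at most $2\lfloor k_0/z\rfloor+1$ atoms.*

*Proof.* Let $p=\lfloor y_*/z\rfloor\ge2$. The proof of Result 2 shows that $Z_p$ has strictly lower energy than any distribution with fewer atoms. This gives the lower bound.

Put $n_0=\lfloor k_0/z\rfloor$ and suppose that the support has more than $2n_0+1$ points. Then there is a bounded real $g$ such that $g\rho\ne0$ has no Fourier modes with $|n|\le n_0$. Thus $E(g\rho)<0$. The average of $E((1\pm\epsilon g)\rho)$ equals $E(\rho)+\epsilon^2E(g\rho)$, so $\rho$ is not a minimizer. ∎

We can also describe the vacuum when $p$ does not divide $N$.

**Result 6.** *Fix a $z$ at which the $Z_p$ distribution is the unique minimizer. For all sufficiently large $N$, every global minimum of $V$ has exactly $p$ distinct eigenvalues. Their multiplicities are $N/p+o(N)$, and their spacings tend to $2\pi/p$.*

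*Proof.* After rotations, the distributions $\rho^{(N)}$ of the vacua converge to $Z_p$. The kernel $W(\theta)=\sum_{n\ge1}f(nz)\cos n\theta$ is $C^2$. So $U_N=W*\rho^{(N)}$ converges in $C^2$ to $U(\theta)=\sum_{j\ge1}f(jpz)\cos jp\theta$.

The case $p=1$ of (2.8), with $z$ replaced by $pz$, gives $U(\theta)-U(0)=(1-\cos p\theta)Q_1(p\theta)$. Uniqueness implies $B_1(pz)=e(pz)-e(2pz)<0$, so $Q_1>0$. The global minima of $U$ are therefore the $p$ vertices, and they are nondegenerate.

Moving one eigenvalue cannot lower $V$. This gives $U_N(v_i)\le\min U_N+O(1/N)$ and $U_N'(v_i)=0$. Every $v_i$ is thus close to a vertex. Near each vertex $U_N$ is strictly convex and has only one critical point. ∎

The unbroken gauge group is then $S(U(N_1)\times\dots\times U(N_p))$, where the $N_j$ are the multiplicities.

### 3.5 Variations in $N_f$

The weight $\sigma$ increases with $N_f$ for $t>1$. The quantities in (2.5), and $e(pz)-e((p+1)z)$, are integrals of $\sigma$ against positive functions. Each changes sign once, from positive to negative. Hence $y_*$, $z_p^\pm$ and $z_p$ all increase strictly with $N_f$, as was observed for $z_d$ in [1].

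### 3.6 Chiral condensate

The condensate is $\langle\lambda\lambda\rangle=N_f^{-1}\partial V/\partial m$. From (2.2), its jump at $z_p$ is

$$
\langle\lambda\lambda\rangle_{Z_{p+1}}-\langle\lambda\lambda\rangle_{Z_p}
=\frac{2m^4\beta N^2}{\pi^2N_f}\Big[(p+1)\,e'\big((p+1)z_p\big)-p\,e'(pz_p)\Big].
$$

This is strictly positive, because $pz_p<y_*<(p+1)z_p$. For the deconfinement transition at odd $N$, the same formula holds with $p=1$ and $N^2$ replaced by $N^2-1$. All the transitions established in Results 3 and 4 are therefore first order.

## 4. Conclusions

The single sign change in (2.3) determines much of the one-loop phase diagram of QCD(Adj,+). For all $N$, it fixes the deconfinement point and the adjacent phase, gives an interval for each partially confined phase, and shows that the confined region has width of order $1/N$. At large $N$, the sequence of $Z_p$ phases proposed in [2] is the true sequence of global minima at its first two transitions and at all but finitely many of the others.

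Two questions remain open. The threshold $\bar z$ comes from a compactness argument and has not been computed, so we have not excluded additional phases in the finitely many intervals described in Section 3.4. For $N\ge3$ we have bounded the upper end of the confined phase but have not located it exactly.

## Appendix A. The transition between $Z_2$ and $Z_3$

### A.1 An inequality for the first three moments

Every probability measure on the circle satisfies

$$
|\rho_2|^2+|\rho_3|^2\le1+9|\rho_1|^2 . \tag{A.1}
$$

To prove this we use the Schur parametrization [13, §1.3]. There are $\alpha_0,\alpha_1,\alpha_2$ in the closed unit disc with

$$
\rho_1=\alpha_0,\qquad \rho_2=\alpha_0^2+(1-|\alpha_0|^2)\alpha_1,
$$

$$
\rho_3=\alpha_0^3+(1-|\alpha_0|^2)\left[2\alpha_0\alpha_1-\bar\alpha_0\alpha_1^2+(1-|\alpha_1|^2)\alpha_2\right].
$$

Put $x=|\alpha_0|$ and $y=|\alpha_1|$. Then $|\rho_2|\le y+x^2(1-y)$, which gives $|\rho_2|^2\le y^2+x^2(1-y^2)$. Also

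$$
|\rho_3|\le x^3+(1-x^2)\left[xy(2+y)+1-y^2\right]\le1-y^2+xy(2+y),
$$

since the square bracket is at least $x$. The Cauchy–Schwarz inequality now gives $|\rho_3|^2\le1-y^2+x^2(2+y)^2$. The two bounds add up to $1+x^2(5+4y)$, which proves (A.1).

### A.2 The coexistence point

Write $\sigma=\sigma_+-\sigma_-$ in terms of its positive and negative parts. We consider the weights $\sigma_\gamma=\sigma_+-\gamma\sigma_-$ with $\gamma>0$. The sign rule, (2.8), (2.9) and the proof of Result 1 apply to each of them.

Take $p=3$, and put $c=\cosh s$ and $g=S\tanh(s/2)$. Then

$$
B_3=\int\sigma_\gamma g\,dt,\qquad A_3=\int\sigma_\gamma g\,(c+1)\,dt,\qquad G_1=4\int\sigma_\gamma g\,c(c+1)\,dt,
$$

$$
D\equiv e(2z)-e(3z)=\int\sigma_\gamma g\,(2c+1)\,dt=2A_3-B_3 .
$$

Suppose that $D=0$. Since $1/(2c+1)$ is decreasing, $\kappa\equiv-B_3=-G_2$ is positive. Furthermore

$$
G_1-9\kappa=2\int\sigma_\gamma g\,(c+1)(2c+9)\,dt>0,
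$$

because $(c+1)(2c+9)/(2c+1)=c+5+4/(2c+1)$ is increasing for $c\ge1$. Equation (2.8) can be rearranged as

$$
\begin{aligned}
E-e(3z)={}&(G_1-9\kappa)|\rho_1|^2+\kappa\left(1+9|\rho_1|^2-|\rho_2|^2-|\rho_3|^2\right)\\
&+\big\langle(1-\cos3\theta)(Q_3-\kappa)\big\rangle_\rho .
\end{aligned}
$$

All three terms are nonnegative, by (A.1) and (2.9). They vanish together only if $\rho_1=0$ and all differences in the support lie in $\{0,\pm2\pi/3,\pi\}$. Such a support lies on an antipodal pair or on an equilateral triangle, and $\rho_1=0$ makes the weights equal. So when $D=0$ the minimizers are exactly $Z_2$ and $Z_3$.

### A.3 The remaining interval

Fix $z\in[z_3^+,z_2^-]$. The quantities $A_3$, $D$ and $B_2$ are decreasing affine functions of $\gamma$, with positive zeros $\gamma_3$, $\gamma_D$ and $\gamma_2$. The choice of $z$ means that $\gamma_3\le1\le\gamma_2$.

At $\gamma_3$ we have $A_3=0>B_3$, so $Z_3$ is the unique minimizer. At $\gamma_2$ we have $A_2>0=B_2$, so $Z_2$ is the unique minimizer.

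The functional $E$ is affine in $\gamma$. If $D>0$ at $\gamma=1$, then $\gamma_3\le1<\gamma_D$. The physical $E$ is then a convex combination of the functionals at $\gamma_3$ and $\gamma_D$, with positive weight on the first. Both are minimized by $Z_3$, the first uniquely, so $Z_3$ is the unique minimizer. If $D<0$, the same argument with $\gamma_D$ and $\gamma_2$ gives $Z_2$. The case $D=0$ is Section A.2. This proves Result 4 for $z\ge z_3^-$.

## Appendix B. The phase diagram at small $m\beta$

Put $a=2\pi/y_*$. We first show that, in the variable $x$, a minimizer looks everywhere like a lattice of spacing $a$. We then prove strict convexity near that lattice, uniformly in the number of sites.

### B.1 Reduction to a short-range interaction

Extend $f$ to an even function and choose $C>\sup|\hat u|$. Let $0\le\chi\le1$ be smooth, even and equal to 1 near zero. Since $f\to+\infty$ at the origin, we can take $\chi$ to be supported in a part of $(-y_*/2,y_*/2)$ where $f\ge C$. Define

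$$
\tilde f=(1-\chi)f+C\chi,\qquad \tilde G=\tilde f-\hat u .
$$

Then $\tilde f\le f$. The function $\tilde G$ is continuous, positive for $|k|<y_*$, and zero elsewhere.

Let $\tilde E$ be $E$ with $f$ replaced by $\tilde f$. We have $\tilde E\le E$, with equality on $Z_p$ distributions with $pz\ge y_*/2$. It suffices to show that, for small $z$, every minimizer of $\tilde E$ is such a distribution. The two minima then agree, and every minimizer of $E$ also minimizes $\tilde E$.

The function $\tilde f$ is smooth, and it and all its derivatives are $O(k^{-4})$. Its inverse transform $w$ is therefore $C^2$, and $w$, $w'$, $w''$ decay faster than any power. Minimizing $\tilde E$ is equivalent to minimizing

$$
H=\langle w\rangle_\nu=L\left[\tilde f(0)+2\tilde E\right].
$$

The analogue of (2.11) is

$$
\Delta\equiv2L(\tilde E-e_*)=L\sum_{n\ne0}\tilde G(nz)|\rho_n|^2+\langle u\rangle_\nu . \tag{B.1}
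$$

Compare a minimizer with the $Z_p$ distribution for which $p$ is nearest to $y_*/z$. Since $e'(y_*)=0$, the minimizer has $\Delta=O(Lz^2)=O(z)$.

### B.2 Local structure of a minimizer

Take any sequence $z\to0$ and any translates $\nu$ of the corresponding minimizers. Let $\eta$ be a Schwartz function with $\hat\eta$ supported in a compact subset of $(-y_*,y_*)$. By the Cauchy–Schwarz inequality and (B.1),

$$
\sup_x|\eta*\nu(x)-\hat\eta(0)|^2\le\frac\Delta L\sum_{0<|nz|<y_*}\frac{|\hat\eta(nz)|^2}{\tilde G(nz)}\le C_\eta\Delta\longrightarrow0 . \tag{B.2}
$$

Choosing $\eta\ge0$ with $\eta(0)>0$ shows that the masses of all unit intervals are uniformly bounded. A subsequence therefore converges vaguely to a measure $\nu_\infty$. Convolutions with continuous, rapidly decaying functions converge locally uniformly. In particular $\eta*\nu_\infty=\hat\eta(0)$.

Since $\langle u\rangle_\nu\to0$ and $u>0$ outside $a\mathbb Z$, the support of $\nu_\infty$ lies in some $x_0+a\mathbb Z$. Now take

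$$
\eta(x)=\eta_0(x)\,\frac{\sin(y_*x/2)}{y_*x/2},
$$

where $\eta_0$ is a Schwartz function with $\eta_0(0)=1$ and $\hat\eta_0$ supported in $(-y_*/4,y_*/4)$. This $\eta$ vanishes at the nonzero points of $a\mathbb Z$, and Poisson summation gives $\hat\eta(0)=a$. Evaluating $\eta*\nu_\infty=a$ at the lattice points yields

$$
\nu_\infty=a\sum_j\delta_{x_0+ja}.
$$

The potentials $U=w*\nu$ converge in $C^2$ on compact sets to $U_\infty=w*\nu_\infty$. Since $\tilde G(jy_*)=0$ for $j\ne0$,

$$
U_\infty(x_0+x)=\tilde G(0)+a\,(1-\cos y_*x)\sum_jq(x-ja).
$$

By (2.10), the global minima of $U_\infty$ are exactly the lattice points, and they are nondegenerate.

For a minimizer, every point of the support of $\nu$ is a global minimum of $U$. Otherwise a transfer of mass would lower $H$ at first order. On any fixed compact set, the support must therefore approach the lattice. Near each lattice point $U$ is strictly convex, so that neighbourhood contains at most one point of the support. Vague convergence shows that it contains exactly one, with mass tending to $a$.

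The translates were arbitrary, so this conclusion holds uniformly in position. Indeed, a sequence of exceptional support points could be translated to the origin, giving a contradiction. For every $\epsilon>0$ and all sufficiently small $z$, each minimizer thus has the form

$$
\nu=\sum_jc_j\delta_{x_j},\qquad |c_j-a|\le\epsilon,\qquad|\ell_j-a|\le\epsilon, \tag{B.3}
$$

where $\ell_j=x_{j+1}-x_j$. If there are $p$ atoms per period, then $\sum_{j=1}^pc_j=\sum_{j=1}^p\ell_j=L$.

### B.3 Uniform convexity

Regard

$$
H(c,\ell)=\sum_{j=1}^p\sum_{r\in\mathbb Z}c_jc_{j+r}\,w(x_{j+r}-x_j)
$$

as a function of $p$-periodic sequences $c$ and $\ell$ in the cube (B.3). Let $H''$ be its second derivative in a direction $(\dot c,\dot\ell)$ with $\sum_j\dot c_j=\sum_j\dot\ell_j=0$. Norms are Euclidean norms over one period.

We begin at the center of the cube. Write $\dot\ell_j=\xi_{j+1}-\xi_j$ with $\xi$ periodic, and consider the path

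$$
c_j=a+\tau\dot c_j,\qquad x_j=ja+\tau\xi_j .
$$

Its period is $pa$. We may therefore apply (B.1) with $z=y_*/p$, and $H(\tau)-H(0)=\Delta(\tau)$.

Every term of (B.1) is nonnegative. We keep the nearest-neighbour terms of $\langle u\rangle_\nu$, and the modes $k=ny_*/p$ with $-p/2<n\le p/2$ and $n\neq0$. Let $\mathcal F$ be the unitary discrete Fourier transform with kernel $e^{ikja}$, and let $g_0=\min_{|k|\le y_*/2}\tilde G(k)>0$. Expansion to order $\tau^2$ gives

$$
\tfrac12H''\ge\frac{g_0}{a}\sum_k\big|\mathcal F\dot c+ika\,\mathcal F\xi\big|^2+2\pi^2q(a)\,\|\dot\ell\|^2 .
$$

For these modes $|ka|\le\pi$. Since $|\mathcal F\dot\ell|=2|\sin(ka/2)|\,|\mathcal F\xi|$, we have $|ka\,\mathcal F\xi|\le\frac\pi2|\mathcal F\dot\ell|$. As $\dot c$ has zero mean,

$$
\|\dot c\|^2\le2\sum_k\big|\mathcal F\dot c+ika\,\mathcal F\xi\big|^2+\frac{\pi^2}2\|\dot\ell\|^2 .
$$

Hence at the center

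$$
H''\ge\kappa_0\left(\|\dot c\|^2+\|\dot\ell\|^2\right), \tag{B.4}
$$

with $\kappa_0>0$ independent of $p$.

At a general point of the cube put $X_{jr}=x_{j+r}-x_j$. Then

$$
\begin{aligned}
H''=\sum_{j,r}\Big[&\,2\dot c_j\dot c_{j+r}\,w(X_{jr})+2(\dot c_jc_{j+r}+c_j\dot c_{j+r})\,w'(X_{jr})\dot X_{jr}\\
&+c_jc_{j+r}\,w''(X_{jr})\dot X_{jr}^2\Big].
\end{aligned}
$$

Here $|X_{jr}-ra|\le\epsilon|r|$ and $\sum_j\dot X_{jr}^2\le r^2\|\dot\ell\|^2$. Let $\omega_r(\epsilon)$ bound the changes of the coefficients $w$, $cw'$ and $cc'w''$ from their central values. Then $H''$ differs from its central value by at most a constant times

$$
\sum_r(1+r^2)\,\omega_r(\epsilon)\left(\|\dot c\|^2+\|\dot\ell\|^2\right).
$$

We can choose the $\omega_r$ independently of $p$, with $\omega_r(\epsilon)\to0$ as $\epsilon\to0$ for each $r$. For $\epsilon\le a/2$, the decay of $w$, $w'$ and $w''$ gives $\omega_r=O(|r|^{-4})$ uniformly in $\epsilon$. By dominated convergence and (B.4), there is an $\epsilon\le a/2$, independent of $p$, for which $H''>0$ throughout the cube in every nonzero direction considered.

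Fix this $\epsilon$, and choose $\bar z$ so that (B.3) holds for $z<\bar z$. The part of the cube with $\sum_jc_j=\sum_j\ell_j=L$ is convex, and $H$ is strictly convex on it. It therefore contains only one minimum of $H$.

Both this set and $H$ are invariant under the cyclic shift $j\to j+1$. The minimum must be invariant as well, so $c_j=\ell_j=L/p$ for all $j$. This is the $Z_p$ distribution, and $pz=2\pi p/L\ge2y_*/3$.

By Section B.1, every minimizer of $E$ is a $Z_p$ distribution for $z<\bar z$. Its value of $p$ must minimize $e(pz)$, which completes the proof of Result 4.

## References

[1] J. C. Myers and M. C. Ogilvie, *Phase diagrams of $SU(N)$ gauge theories with fermions in various representations*, arXiv:0903.4638.

[2] T. J. Hollowood and J. C. Myers, *Finite volume phases of large $N$ gauge theories with massive adjoint fermions*, arXiv:0907.3665.

[3] M. Ünsal and L. G. Yaffe, *Large-$N$ volume independence in conformal and confining gauge theories*, arXiv:1006.2101.

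[4] B. Bringoltz, *Partial breakdown of center symmetry in large-$N$ QCD with adjoint Wilson fermions*, arXiv:0911.0352.

[5] M. Hanada and B. Robinson, *Partial-symmetry-breaking phase transitions*, arXiv:1911.06223.

[6] V. A. Yudin, *The minimum of potential energy of a system of point charges*, Discrete Math. Appl. **3** (1993) 75.

[7] H. Cohn and A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. **20** (2007) 99.

[8] D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk, *Optimal measures for $p$-frame energies on spheres*, Rev. Mat. Iberoam. **38** (2022) 1129.

[9] R. Edwin, *Distribution of points on the real line under a class of repulsive potentials*, arXiv:2405.11428.

[10] D. Riley, *A sufficient condition for minimizing the energy of configurations on $S^1$ with an application to the $p$-frame potentials*, arXiv:2612.29816.

[11] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press (1968).

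[12] E. Carneiro, A. Chirre and M. B. Milinovich, *Bandlimited approximations and estimates for the Riemann zeta-function*, arXiv:1710.10362, Lemma 9.

[13] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Part 1, American Mathematical Society (2005).
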